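# Hitting times of translation flows via a closed transversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Marchese and Marmi proved that, on a translation surface in $\mathcal H(2)$, the hitting exponent of a linear flow is at most $w^2$, where $w$ is the Diophantine type of its direction. They also showed that on suitable square-tiled surfaces every value between $w$ and $w^2$ occurs, and they deduced a theorem on L-shaped billiards. We give short proofs of these theorems. The upper bound follows from three inequalities for the return times to a closed transversal, and the proof works in every genus. The directions with prescribed exponent come from changing two digits per period in a periodic continued fraction. This construction needs weaker hypotheses than the original and gives a better dimension bound.

## 1. Introduction

### Definitions

Let $X$ be a compact connected translation surface of genus $g$, and let $\Sigma$ be a nonempty finite set containing its cone points. Let $\phi^t$ be the flow with velocity $(\sin\theta,\cos\theta)$. Its *slope* is $\tan\theta$. Orbits stop at $\Sigma$, and the number of incoming separatrices is
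$$m=2g-2+|\Sigma|.$$
In the stratum $\mathcal H(2)$ we have $g=2$ and $|\Sigma|=1$, so $m=3$.

For $p$ with infinite forward orbit and any $p'\in X$, put
$$R(p,p',r)=\inf\{t>r:\operatorname{dist}(\phi^tp,p')<r\},\qquad 
\overline w(p,p')=\limsup_{r\to0}\frac{\log R(p,p',r)}{\log(1/r)} .$$
Let $T(r)$ be the infimum of all $T$ such that every orbit segment of length $T$ meets every ball of radius $r$. Then $R(p,p',r)\le r+T(r)$. For small $r$, every ball of radius $r$ contains an embedded open horizontal segment of length $r$ that avoids $\Sigma$. To bound $T(r)$, it therefore suffices to hit such segments.

The direction $\theta$ is *Keane* if no saddle connection is parallel to it. Write $y$ and $x$ for the components of a saddle connection along and across the flow. The *type* $w(X,\theta)$ is the supremum of the $w\ge1$ such that infinitely many saddle connections satisfy $|y|\ge1$ and $|x|<|y|^{-w}$. (The condition $|y|\geq 1$ is implicit in [KMM].)

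An *origami* is a cover $\rho:X\to\mathbb R^2/\mathbb Z^2$ of finite degree $N$, branched only over $0$, with $\Sigma\subset\rho^{-1}(0)$. Its saddle connections have integer holonomy, and every primitive integer vector, multiplied by some positive integer at most $N$, is such a holonomy. Hence $w(X,\theta)$ is the classical Diophantine type $w(\tan\theta)$.

A *cylinder* is an open flat annulus swept out by parallel closed geodesics. It need not be maximal.

### Previous results

On a torus, $\overline w=w(\tan\theta)$ almost everywhere, by Kim and Seo [KS]. The main results of Kim, Marchese and Marmi are the following. For $\eta>1$ put
$$f_\eta(1)=\frac1{1+\eta},\qquad f_\eta(s)=\frac{\eta^{s-1}-1}{\eta^s-1}\quad(1<s\le2).$$

**(K1)** [KMM, Theorem 2.1]. For a Keane direction on $X\in\mathcal H(2)$, we have $\overline w(p,p')\le w(X,\theta)^2$ for all $p,p'$ off the separatrices.

**(K2)** [KMM, Theorem 2.2]. Let $X$ be an origami with a one-cylinder direction and a *splitting direction* (see §4). Let $\eta>1$ and $1\le s\le2$. Then the directions of type $\eta$ in which $\overline w=\eta^s$ almost everywhere form a set of Hausdorff dimension at least $f_\eta(s)$.

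**(K3)** [KMM, Theorem 1.1]. In an L-shaped billiard $L$, every direction without generalized diagonals satisfies $\overline w\le w_L(\theta)^2$, where $w_L$ is the type defined by generalized diagonals. If the side lengths are commensurable, then also $\overline w\ge w(\tan\theta)$ almost everywhere, and the conclusion of (K2) holds.

I know of no other proofs of these theorems. In related work, Marchese [Ma] gave a criterion for the hitting exponent on an origami to equal the type. The bound $T(r)=O(1/r)$ for directions of bounded type is treated by Beck and Chen [BC] and by Southerland [So].

### What is new

**Theorem A.** *Let $m\ge2$ and let $\theta$ be a Keane direction on $X$. Then for every $p$ with infinite forward orbit and every $p'$,*
$$\overline w(p,p')\le\limsup_{r\to0}\frac{\log T(r)}{\log(1/r)}\le w(X,\theta)^{m-1}.$$

**Theorem B.** *Let $X$ be an origami.*

1. *In every irrational slope $\alpha$ we have $\overline w\ge w(\alpha)$ almost everywhere.*
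2. *Suppose that $X$ contains two disjoint cylinders that are not parallel. Let $\eta>1$ and $1\le s\le 2$. Then the directions of type $\eta$ in which $\overline w=\eta^s$ almost everywhere form a set of Hausdorff dimension at least $1/(1+\eta)$.*

These imply (K1)–(K3), as we check in §4.

The original proof of (K1) uses zippered-rectangle coordinates, Rauzy induction, three combinatorial lemmas, and an analysis of four cases with subcases. We use a closed curve instead of an interval as the cross-section, and none of this is then needed. Theorem A also gives the polynomial bound in all strata that is suggested in [KMM, §2.2].

The original proof of (K2) steers an inductive Cantor construction through the $\mathrm{SL}_2(\mathbb Z)$-orbit of $X$, with a second construction for $s=1$. Its application to (K3) uses the classification of these orbits in $\mathcal H(2)$ and the existence of one-cylinder directions [HL, Mc]. We use one explicit set of slopes and neither of those results. The one-cylinder hypothesis disappears, and the dimension bound is strictly better for $1<s<2$.

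The auxiliary results of [KMM] on recurrence, on the lower hitting exponent and on the Eierlegende Wollmilchsau are not discussed here.

### Background and credits

Besides elementary properties of continued fractions, we use four standard facts.

- **(F1)** In a Keane direction, every infinite forward or backward half-orbit is dense [Ke, MT].
- **(F2)** Only finitely many saddle connections have length below a given bound. Every nontrivial homotopy class of closed curves, or of paths with fixed endpoints in $\Sigma$, has a shortest representative that is a chain of saddle connections [St, MT]. (A regular closed geodesic can be pushed to the boundary of its maximal cylinder.)
- **(F3)** On an origami, the flow in an irrational slope is ergodic [V2].
- **(F4)** If a probability measure on $E\subset\mathbb R$ satisfies $\mu(U)\le C|U|^\delta$ for all intervals $U$, then $\dim_HE\ge\delta$ [Fa, Ch. 4].

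Closed transversals are a classical tool for flows on surfaces, and the towers in §2 are a variant of Veech's rectangles [V1]. Two ideas in §3 come from [KMM]: trapping orbits by means of two large partial quotients, and renormalizing a crossing property to obtain density (see also [Ma]). The dimension estimate follows the usual method for sets of continued fractions.

We write $a\ll b$ for $a\le Cb$ with a constant $C$ independent of the scale.

## 2. Proof of Theorem A

Rotate and scale $X$ so that the flow is vertical and the area is $1$. We may assume that the type is finite. Fix $w>w(X,\theta)$. No saddle connection has $x=0$, and only finitely many have $|x|,|y|\le1$. So there is $c>0$ such that
$$|x|\ge c\,(1+|y|)^{-w}\quad\text{for every saddle connection.}\tag{1}$$
Call $\int_\gamma|dx|$ the *width* of a path $\gamma$, and $\int_\gamma|dy|$ its *height*.

**Lemma 1.** *Let $\gamma$ be a closed curve, or a path with both endpoints in $\Sigma$, such that $\int_\gamma dx\ne0$. If $\gamma$ has width at most $W$ and height at most $H$, where $H\ge1$, then $W\gg H^{-w}$.*

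*Proof.* Divide the coordinate $x$ by $W$ and the coordinate $y$ by $H$. On the new surface $\gamma$ has length at most $2$. It is homotopically nontrivial because $\int_\gamma dx\neq0$. By (F2), the new surface has a saddle connection of length at most $2$. On $X$, this saddle connection has $|x|\le2W$ and $|y|\le2H$. Now (1) gives $2W\ge c(3H)^{-w}$. ∎

Let $I\subset X\setminus\Sigma$ be an embedded open horizontal segment of length $r<1$. We show that every orbit segment of length $Cr^{-w^{m-1}}$ meets $I$.

### Step 1. A closed transversal

The orbit segments from the points of $I$ up to their first return are disjoint and fill an area at most $1$. So the mean return time to $I$ is at most $1/r$. Hence there is a point $z\in I$, whose orbit avoids $\Sigma$ and the ends of $I$, with first return time $t\le1/r$. Put $z'=\phi^tz$. By (F1), $z'\ne z$.

Choose $z''\in I$ strictly between $z$ and $z'$, so close to $z$ that all points of $[z'',z]$ have first return time $t$. They sweep out a thin rectangle of height $t$ whose interior is embedded and misses $I$. Let $\sigma$ run along $I$ from $z'$ to $z''$, and then along the diagonal of this rectangle from $z''$ to $\phi^tz=z'$.

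Then $\sigma$ is a simple closed curve in $X\setminus\Sigma$ along which $x$ is strictly monotone. Its height is at most $1/r$, and each of its points flows into $I$ within time $1/r$. By Lemma 1, its width $\lambda=|z-z'|$ satisfies
$$r^w\ll\lambda\le r.\tag{2}$$

### Step 2. The towers over $\sigma$

Follow each incoming separatrix backward until it first meets $\sigma$, which it does by (F1). This gives $m$ distinct *cut points*. They divide $\sigma$ into open arcs $J_1,\dots,J_m$, of widths $\lambda_1,\dots,\lambda_m$. For a cut point $e$, let $t^+(e)$ be the time it takes to reach $\Sigma$.

Every other point of $\sigma$ returns to $\sigma$. Since $\sigma$ is transverse to the flow and has no endpoints, the first return map $P$ and the first return time $\tau$ are continuous on each $J_i$. Reversing time, we see that the arcs $P(J_i)$ are exactly the arcs cut out in the same way by the outgoing separatrices. For an end $e^*$ of one of these arcs, let $t^-(e^*)$ be the time from $\Sigma$ to $e^*$.

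Put $h_i=\sup_{J_i}\tau$, and number the arcs so that $h_1\le\dots\le h_m$. For $u,u'\in J_i$, integration along $J_i$ and $P(J_i)$ gives
$$\tau(u')-\tau(u)=\int_{Pu}^{Pu'}dy-\int_u^{u'}dy .$$
So $\tau$ varies by at most $2/r$ on $J_i$. The orbit segments up to first return are disjoint, so $\int_\sigma\tau\,|dx|\le1$. As $\lambda\le r$, it follows that
$$\sum_i\lambda_ih_i\le3.\tag{3}$$

Let $u\in J_i$ tend to an end $e$ of $J_i$. The orbit segment from $u$ to $Pu$ converges to a path that goes from $e$ to $\Sigma$ and then follows an outgoing separatrix. This separatrix does not meet $\Sigma$ again, because $\theta$ is Keane. It first meets $\sigma$ at the corresponding end $e^*$ of $P(J_i)$. Thus, at either end of $J_i$,
$$h_i-2/r\ \le\ t^+(e)+t^-(e^*)\ \le\ h_i.\tag{4}$$

### Step 3. Three inequalities

*The shortest tower.* By (2) and (3),
$$h_1\le3/\lambda\ll r^{-w}.\tag{5}$$

*From one tower to the next.* Let $1\le k<m$. Take a maximal run of arcs that are consecutive on $\sigma$ and have indices greater than $k$. Each end of the run is also an end of an arc of index at most $k$. By (4), it flows into $\Sigma$ within time $h_k$.

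Consider the path that goes down from $\Sigma$ to one end of the run, then along the run, and then up to $\Sigma$. It has $\int dx\ne0$ and height at most $2h_k+1/r$. By (3), its width is at most $3/h_{k+1}$. Lemma 1 gives
$$h_{k+1}\ll(h_k+1/r)^w.\tag{6}$$

*The tallest tower.* Let $e$ be an end of $J_m$, and let $e^*$ be the corresponding end of $P(J_m)$. The curve $\sigma$ is a circle divided into at least two arcs. So $e$ is also an end of some $J_i$ with $i\ne m$, and $e^*$ is also an end of some $P(J_j)$ with $j\neq m$. By (4), both $t^+(e)$ and $t^-(e^*)$ are at most $h_{m-1}$. Applying (4) to $J_m$ now gives
$$h_m\le2h_{m-1}+2/r.\tag{7}$$

### Step 4. Conclusion

By (5), (6) and induction, $h_{m-1}\ll r^{-w^{m-1}}$. By (7), the same bound holds for $h_m$.

By (F1), an orbit segment that misses $\sigma$ extends in both directions until it meets $\sigma$ or $\Sigma$. It cannot meet $\Sigma$ at both ends. So its length is at most a value of $\tau$, $t^+$ or $t^-$, and hence at most $h_m$. Once an orbit meets $\sigma$, it meets $I$ within a further time $1/r$. Therefore
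$$T(r)\ll r^{-w^{m-1}}.$$
Letting $w$ decrease to $w(X,\theta)$ proves Theorem A. ∎

## 3. Proof of Theorem B

Enlarge $\Sigma$ to $\rho^{-1}(0)$. This affects only finitely many orbits, and any given cylinder can be shrunk to avoid $\Sigma$.

We may also replace $\rho$ by $G\circ\rho$ for any $G\in\mathrm{GL}_2(\mathbb Z)$. This changes distances and times by bounded factors, and it changes slopes by an integral Möbius map. So it preserves hitting exponents, types and Hausdorff dimensions. We may therefore work with slopes in $(0,1)$. All estimates below hold for both orientations of the flow.

Let $\alpha=[a_1,a_2,\dots]\in(0,1)$ have convergents $p_n/q_n$. Put
$$v_n=\begin{pmatrix}p_n\\q_n\end{pmatrix},\qquad 
A(a)=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad 
G_n=A(a_1)\cdots A(a_n)=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix}.$$
The matrix $G_n$ maps the slope $\alpha_n=[a_{n+1},a_{n+2},\dots]$ to $\alpha$. We recall the standard relations [Kh]
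$$|q_n\alpha-p_n|<\frac1{q_{n+1}},\qquad 
w(\alpha)=\limsup_n\frac{\log q_{n+1}}{\log q_n},\qquad 
1\le\frac{q_n}{a_1\cdots a_n}\le2^n.\tag{8}$$
The numbers whose expansion begins with $a_1,\dots,a_n$ fill an interval of length at least $1/(2q_n^2)$.

The group $\mathrm{GL}_2(\mathbb Z)$ acts by $\rho\mapsto G\circ\rho$ on the finite set of isomorphism classes of origamis of degree $N$. Let $\Gamma$ be the kernel of this action. For $G\in\Gamma$ there is a homeomorphism $f$ of $X$ with $\rho\circ f=G\circ\rho$. It is affine with derivative $G$, and it preserves area.

Fix a multiple $M\ge2$ of the index of $\Gamma$. Then $\Gamma$ contains all $M$-th powers. Since
$$A(a+Mb)=\begin{pmatrix}1&0\\1&1\end{pmatrix}^{Mb}A(a),\tag{9}$$
the class of $G_n$ modulo $\Gamma$ depends only on the digits modulo $M$.

### 3.1. Disjoint cylinders delay hitting

**Lemma 2.** *For each $j$, let $C_j$ and $D_j$ be disjoint cylinders parallel to $v_n$ and $v_{n'}$ respectively, where $n=n(j)\to\infty$ and $n'=n'(j)\ge n$. Suppose that their areas are bounded away from $0$. Then, in slope $\alpha$,*
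$$\overline w\ge\liminf_j\frac{\log q_{n'+1}}{\log q_n}\quad\text{almost everywhere.}$$

*Proof.* Let $p,p'$ lie on distinct bi-infinite orbits. Then $R(p,p',r)\to\infty$ as $r\to0$. Moving either point along its orbit by time $t$ changes $R$ by at most $|t|$ when $r$ is small, because $\phi^t$ is a translation near $p'$. So $\overline w$ is flow-invariant in each variable. By (F3) and Fubini's theorem, it is almost everywhere constant.

A closed geodesic parallel to $v_n$ has length at most $N|v_n|$. So $C_j$ has thickness $\gg1/q_n$, and $D_j$ has thickness $\gg1/q_{n'}$. The flow moves across $D_j$ at speed at most
$$\frac{|q_{n'}\alpha-p_{n'}|}{q_{n'}}<\frac1{q_{n'}q_{n'+1}}.$$
Hence a point $p$ in the middle third of $D_j$ stays in $D_j$ for a time $\gg q_{n'+1}$. A point $p'$ in the middle third of $C_j$ is the centre of a ball of radius $c/q_n$ contained in $C_j$, for a constant $c>0$. Thus
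$$R(p,p',c/q_n)\gg q_{n'+1}.$$
For each $j$ these pairs $(p,p')$ form a set of measure bounded away from $0$. So a set of pairs of positive measure satisfies the estimate for infinitely many $j$. This bounds the constant value of $\overline w$ as claimed. ∎

*Proof of Theorem B(1).* Remove from the torus the closed geodesic through $0$ parallel to $v_n$. Any component of the preimage of what remains is a cylinder of area at least $1$. Cut it lengthwise into two halves. Apply Lemma 2 to these halves, with $n'=n$, along a sequence that realizes the upper limit in (8). ∎

### 3.2. A block of ones forces density

**Lemma 3.** *There is a positive multiple $d$ of $M$, depending only on $X$, with the following property. If $n$ is large, $G_n\in\Gamma$ and $a_{n+1}=\dots=a_{n+d}=1$, then $T(2/q_n)\ll q_n$ in slope $\alpha$.*

*Proof.* We first show that for all large $d$:

$(*)$ *every straight segment in $X\setminus\Sigma$ of length $d$, whose slope has an expansion beginning with $d$ ones, meets every ball of radius $1/4$.*

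Otherwise there are segments $S_d$, with lengths tending to infinity and slopes tending to $\beta=[1,1,\dots]$, that miss balls $B(z_d,1/4)$. Choose $\zeta_d\in S_d$, within distance $1$ of the midpoint along $S_d$, whose vertical coordinate is $1/2$ modulo $1$. Along a subsequence, $z_d\to z$ and $\zeta_d\to\zeta\notin\Sigma$. The slope $\beta$ is Keane, so one of the two half-orbits of $\zeta$ in this slope is infinite. By (F1) it enters $B(z,1/8)$. Then so does $S_d$ for large $d$, a contradiction.

Fix a multiple $d$ of $M$ satisfying $(*)$. Let $f$ be an affine homeomorphism with derivative $G_n$, and let $I\subset X\setminus\Sigma$ be a horizontal segment of length $2/q_n$. The segment $f^{-1}I$ has holonomy $\pm(2,-2q_{n-1}/q_n)$. Its middle half therefore contains a point $z$ whose horizontal coordinate is $1/2$ modulo $1$. The open ball $B(z,1/2)$ is a Euclidean disc, and $f^{-1}I$ contains one of its diameters.

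By $(*)$, every segment of slope $\alpha_n$ and length $d+2$ contains a chord of this disc passing within $1/4$ of $z$. The angle between the chord and the diameter lies between $45^\circ$ and $135^\circ$. So they cross, at distance at most $\sqrt2/4<1/2$ from $z$.

Finally, $f$ maps slope $\alpha_n$ to slope $\alpha$ and stretches lengths by at most $\|G_n\|\le2q_n$. Hence every segment of slope $\alpha$ and length $2(d+2)q_n$ meets $I$. ∎

### 3.3. Proof of Theorem B(2)

Let $C,D$ be disjoint cylinders that are not parallel. Their directions are rational. Using $\mathrm{GL}_2(\mathbb Z)$, make $C$ vertical. After a large vertical shear, $D$ has slope in $(0,1)$, say $[u_1,\dots,u_k]$.

**The set of slopes.** Start with the periodic continued fraction whose period is
$$\underbrace{u_1,\dots,u_k,\ \dots,\ u_1,\dots,u_k}_{M\text{ copies}},\ \underbrace{1,\dots,1}_{d}.$$
The period has length $K=kM+d$. We modify the digits in the positions
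$$n_{2j+1}=jK+1,\qquad n_{2j+2}=jK+k+1\qquad(j\ge0).$$
These positions lie outside the blocks of $d$ ones, because $M\geq2$. Put
$$\ell_{2j}=\eta^{sj},\qquad\ell_{2j+1}=\eta^{sj+1},\qquad B_i=\lceil \exp(\ell_i-\ell_{i-1})\rceil\quad(i\ge1).$$
The ratios $\ell_i/\ell_{i-1}$ alternate between $\eta$ and $\eta^{s-1}\in[1,\eta]$.

Let $E$ be the set of numbers obtained by adding $Mb_i$ to the digit in position $n_i$, for every $i\geq1$, where the $b_i$ are arbitrary integers with $B_i\le b_i<2B_i$.

Let $\alpha\in E$. Each of the two blocks of the period contributes an $M$-th power to $G_n$, and the modifications do not change classes modulo $\Gamma$. Hence
$$G_{jK}\in\Gamma,\qquad G_{jK+kM}\in\Gamma.\tag{10}$$
The unmodified digits are bounded, and $n_{i+1}=O(i)$. So (8) gives, uniformly on $E$,
$$\log q_n=\ell_i+O(i)\qquad\text{for }n_i\le n<n_{i+1}.\tag{11}$$
The error is $o(\ell_i)$, since $\ell_i$ grows exponentially. By (8), it follows that $w(\alpha)=\eta$.

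**Upper bound for $\overline w$.** Put $Q_j=q_{jK+kM}$. By (10) and Lemma 3, $T(2/Q_j)\ll Q_j$. Thus $T(r)\ll Q_{j+1}$ whenever $2/Q_{j+1}\le r<2/Q_j$. By (11), $\log Q_{j+1}/\log Q_j\to\eta^s$. Hence $\overline w\le\eta^s$.

**Lower bound for $\overline w$.** The matrix
$$G=G_{jK}\begin{pmatrix}1&0\\1&1\end{pmatrix}^{Mb_{2j+1}}$$
belongs to $\Gamma$ and maps the vertical direction to that of $v_{jK}$. By (9), $GA(u_1)\cdots A(u_k)=G_{jK+k}$. So $G$ maps the direction of $D$ to that of $v_{jK+k}$.

An affine homeomorphism with derivative $G$ therefore maps $C,D$ to disjoint cylinders, of the same areas as before, parallel to $v_{jK}$ and $v_{jK+k}$. Lemma 2 and (11) give
$$\overline w\ \ge\ \lim_j\frac{\log q_{jK+k+1}}{\log q_{jK}}=\lim_j\frac{\ell_{2j+2}}{\ell_{2j}}=\eta^s\quad\text{almost everywhere.}$$

**Dimension.** Choose the $b_i$ independently and uniformly. This defines a probability measure $\mu$ on $E$ without atoms. Let $U$ be an interval containing at least two points of $E$. Let $i$ be the first index such that $b_i$ is not constant on $U\cap E$, and suppose that $b_i$ takes $t\ge2$ values there. Then
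$$\mu(U)\le\frac t{B_1\cdots B_i}\le t\exp(1-\ell_i).\tag{12}$$
Since $t\le B_i$, the first inequality also gives $\mu(U)\le \exp(1-\ell_{i-1})$.

At least $M(t-1)-1\ge t/2$ integers $a$ lie strictly between the extreme values of $a_{n_i}$ on $U\cap E$. For each of them, $U$ contains all numbers whose expansion begins with $a_1,\dots,a_{n_i-1},a$. By (11), each of these intervals has length at least $\exp(-2\ell_i-O(i))$. So $t\le|U|\exp(2\ell_i+O(i))$, and (12) gives
$$\mu(U)\le|U|\exp(\ell_i+O(i)).$$

Fix $\xi>\eta$. Combining the two bounds on $\mu(U)$, and using $\ell_i\le\eta\ell_{i-1}$, we obtain
$$\mu(U)^{1+\xi}\le|U|\exp\big(\ell_i-\xi\ell_{i-1}+O(i)\big)\ll|U|.$$
By (F4), $\dim_HE\ge1/(1+\xi)$. Let $\xi$ decrease to $\eta$. The map $\alpha\mapsto\arctan\alpha$ preserves dimension, so Theorem B is proved. ∎

*Remark.* For $s=1$ the hypothesis on cylinders is unnecessary. Take any word $u_1,\dots,u_k$, and use Theorem B(1) for the lower bound.

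## 4. The theorems of Kim, Marchese and Marmi

**Proof of (K1).** This is the case $m=3$ of Theorem A.

**Proof of (K2).** By definition, a splitting direction has at least two maximal cylinders $C_0\ne C$, and some saddle connection $\gamma$ lies on both sides of $C_0$. (The definition also includes a coprimality condition, which we do not need.) A parallelogram in $C_0$ spanned by the two copies of $\gamma$ closes up to a cylinder $D$. This cylinder is disjoint from $C$ and not parallel to it, so Theorem B(2) applies.

It remains to compare the dimension bounds, which agree for $s=1$. For $s>1$ put $\nu=\eta^{s-1}$. Then
$$f_\eta(s)=\frac{\nu-1}{\eta\nu-1}\le\frac1{1+\eta},$$
because $(\eta\nu-1)-(\nu-1)(1+\eta)=\eta-\nu\ge0$.

**Proof of (K3).** As in [KMM], the directional billiard flow is identified by unfolding with the linear flow on a surface $X\in\mathcal H(2)$. This surface is a cross made of four copies of $L$, with opposite sides glued.

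The type $w_L(\theta)$ is the type of $X$ computed with all corners of $L$ added to $\Sigma$. Adding points to $\Sigma$ cuts saddle connections into shorter ones, so $w(X,\theta)\le w_L(\theta)$. The upper bound now follows from (K1).

If the side lengths are commensurable, then $X$ is an origami after scaling. The top arm of the cross is a horizontal cylinder and the right arm is a vertical cylinder. They are disjoint, so Theorem B gives the other two assertions. ∎

**All origamis in $\mathcal H(2)$.** Finally, Theorem B(2) applies to every origami in $\mathcal H(2)$, which recovers [KMM, Corollary 2.4].

In a rational direction, form a directed graph whose vertices are the maximal cylinders. Its edges are the three saddle connections, each leading from the cylinder on its left to the cylinder on its right. The graph is connected. The two sides of each cylinder have equal length, so every edge lies on a directed cycle.

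Suppose there is no loop. Then the graph is a 3-cycle, or a 2-cycle with one edge doubled. In both cases some saddle connection is a whole side of each adjacent cylinder. The cone angle at its endpoint is then $2\pi$ rather than $6\pi$, a contradiction.

So some cylinder has a saddle connection on both sides. If there is a second cylinder in this direction, we conclude as in the proof of (K2). If not, the cylinder $D$ constructed there is maximal and has smaller area than $X$. The direction of $D$ then has at least two maximal cylinders, and we use that direction instead.

## References

- [BC] J. Beck and W. W. L. Chen, *Generalization of a density theorem of Khinchin and diophantine approximation*, J. Théor. Nombres Bordeaux 35 (2023), 511–542.
- [Fa] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.
- [HL] P. Hubert and S. Lelièvre, *Prime arithmetic Teichmüller discs in $\mathcal H(2)$*, Israel J. Math. 151 (2006), 281–321.
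- [Ke] M. Keane, *Interval exchange transformations*, Math. Z. 141 (1975), 25–31.
- [Kh] A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.
- [KMM] D. H. Kim, L. Marchese and S. Marmi, *Long hitting time for translation flows and L-shaped billiards*, J. Mod. Dyn. 14 (2019); arXiv:1705.03328.
- [KS] D. H. Kim and B. K. Seo, *The waiting time for irrational rotations*, Nonlinearity 16 (2003), 1861–1868.
- [Ma] L. Marchese, *A genus 4 origami with minimal hitting time and an intersection property*, arXiv:2102.04952.
- [Mc] C. T. McMullen, *Teichmüller curves in genus two: discriminant and spin*, Math. Ann. 333 (2005), 87–130.
- [MT] H. Masur and S. Tabachnikov, *Rational billiards and flat structures*, Handbook of Dynamical Systems, Vol. 1A, North-Holland, 2002, 1015–1089.
- [So] J. Southerland, *Superdensity and bounded geodesics in moduli space*, arXiv:2201.10156.
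- [St] K. Strebel, *Quadratic Differentials*, Springer, 1984.
- [V1] W. A. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982), 201–242.
- [V2] W. A. Veech, *Teichmüller curves in moduli space, Eisenstein series and an application to triangular billiards*, Invent. Math. 97 (1989), 553–583.
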